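\documentclass{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{proposition}[thm]{Proposition}

\newcommand{\tr}{\mathrm{tr}\,}
\newcommand{\diag}[1]{\mathrm{diag}\,\bigl(#1\bigr)}

\begin{document}

\title{Every bounded self-adjoint operator has the form
$a(P_1+P_2)-b(P_3+P_4)$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof that $4$ orthoprojections suffice to write any
bounded self-adjoint operator as a real linear combination. It uses
only the spectral theorem, one $2\times2$ matrix and a telescoping
sum. The orthoprojections are given by explicit formulas, and in
infinite dimension each of them has infinite-dimensional range and
kernel. The same formulas work in real and complex Hilbert spaces of
any dimension.
\end{abstract}

\section{Introduction}

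This note concerns the number of orthoprojections, that is, operators
$P=P^*=P^2$, needed to represent a given operator on a separable
infinite-dimensional Hilbert space $H$ as a linear combination. The
first bound, $257$, is due to P.~Fillmore \cite{Fillmore67}. For
self-adjoint operators and real coefficients it was lowered to $9$ by
Fillmore \cite{Fillmore69}, to $8$ by C.~Pearcy and D.~Topping
\cite{PT67}, to $6$ by A.~Paszkiewicz \cite{Paszkiewicz80} and to $5$
by K.~Matsumoto \cite{Matsumoto84}. The bound $4$ was obtained by
Y.~Nakamura for matrices \cite{Nakamura84} and by V.~Rabanovich for
diagonal operators \cite{Rab05}. For all self-adjoint operators it was
stated by S.~Goldstein and A.~Paszkiewicz \cite{GP92}, and a proof was
given by Rabanovich \cite[Theorem 3.1]{Rab16}. It is now also known in
infinite von Neumann factors \cite{GP20} and in factors of type
$\mathrm{II}_1$ \cite{WFY23}.

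The proof in \cite{Rab16}, whose scheme is followed in \cite{WFY23},
rests on two outside theorems. After the operator is split as
$\diag{A_1,A_2}$, H.~Radjavi's theorem on self-commutators
\cite{Radjavi66} gives $A_1+A_2-\lambda I=X^*X-XX^*$ for some real
$\lambda$. Next $X$ is translated by a large scalar, so that it becomes
invertible and $X^*X$ becomes unitarily equivalent to $XX^*$. Then
K.~Nishio's description of linear combinations of two orthoprojections
\cite{Nishio85} is applied to $\diag{X^*X,\lambda I-XX^*}$. What is
left has the form $\diag{T,-T}$ and takes two more orthoprojections.

Our proof of Theorem \ref{main} needs neither of these theorems, nor
the steps that connect them. We make two changes. First, the scalar
$\lambda$ is shared between the two pairs of orthoprojections, instead
of being carried by one pair with unequal coefficients. Each pair is
then a plain sum, so one elementary matrix serves for both and nothing
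has to be inverted. Second, the two pairs are read off from partial
sums of diagonal blocks of the operator, so no self-commutator has to
be found. The formulas also show that all $4$ orthoprojections have
infinite-dimensional range and kernel; in
\cite[Corollary 3.3]{Rab16} this property is achieved with $5$. In
Section \ref{other} we apply the same formulas to finite-dimensional
and nonseparable spaces.

The separate ingredients are old. From \cite{Rab16} we keep the plan of
splitting the operator into two parts whose spectra are symmetric
about a point, and the use of a point of an essential spectrum. The
matrix in Proposition \ref{two} is classical
\cite{Fillmore69,Halmos69} and is also used in \cite{Rab16}. Blocks
with bounded partial sums are a standard device in the construction of
commutators (compare \cite{Radjavi66}), and overlapping $2\times2$
blocks are familiar from scalar sums of four orthoprojections
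\cite{RS00}. Our contribution is their direct combination in
(\ref{BC}). We have not examined the proofs in
\cite{Nakamura84,Rab05,GP20}, where related block patterns may occur.

In what follows scalars are real or complex, operators are bounded,
subspaces are closed and direct sums are orthogonal. We write $I$ for
the identity on any space, $\sigma(A)$ for the spectrum of $A$, $A|_M$
for its restriction to an invariant subspace $M$, and
$\diag{X_0,X_1,\dots}$ for a block diagonal operator.

\section{Preliminaries}

We need one fact about sums of two orthoprojections and one
consequence of the spectral theorem.

\begin{proposition}\label{two}
Let $X$ be a self-adjoint operator on a Hilbert space $V$ with
$\|X\|\le1$, and let $Y=\sqrt{I-X^2}$. Then
\[
Q_\pm(X)=\frac12\begin{pmatrix} I+X&\pm Y\\ \pm Y&I-X\end{pmatrix}
\]
are orthoprojections on $V\oplus V$, and
$Q_+(X)+Q_-(X)=\diag{I+X,\,I-X}$.
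\end{proposition}

\noindent{\bf Proof}.
The operator $2Q_\pm(X)-I$ is self-adjoint, and its square is $I$
because $XY=YX$ and $X^2+Y^2=I$. The formula for the sum is
evident.\qed

\begin{proposition}\label{split}
For a self-adjoint operator $A$ on $H$ there are $\lambda\in\mathbb R$
and a decomposition $H=H_0\oplus H_1\oplus\cdots$ into
infinite-dimensional invariant subspaces such that
$\|(A-\lambda I)|_{H_n}\|\le2^{-n}$ for all $n\ge1$.
\end{proposition}

\noindent{\bf Proof}.
We first find $\lambda$ and nonzero, pairwise orthogonal invariant
subspaces $M_1,M_2,\dots$ with $\|(A-\lambda I)|_{M_k}\|\le1/k$. If
$\sigma(A)$ is finite, some eigenvalue $\lambda$ has infinite
multiplicity, and we take orthogonal lines in its eigenspace.
Otherwise let $\lambda$ be a limit point of $\sigma(A)$. Infinitely
many of the disjoint sets
\[
\{t\in\mathbb R:\ 1/(m+1)<|t-\lambda|\le 1/m\},\qquad m=1,2,\dots,
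\]
have a nonzero spectral subspace, or else a punctured neighborhood of
$\lambda$ would miss $\sigma(A)$. We take these subspaces in order of
increasing $m$.

For $n\ge1$ let $H_n$ be the direct sum of those $M_k$ for which $k$
is an odd multiple of $2^n$. Let $H_0$ be the orthogonal complement of
$H_1\oplus H_2\oplus\cdots$. It is invariant and contains
$M_1,M_3,M_5,\dots$.\qed

\section{Main theorem}

\begin{thm}\label{main}
For every bounded self-adjoint operator $A$ on $H$ there are
orthoprojections $P_1,\dots,P_4$ and numbers $a,b>0$ such that
\begin{equation}\label{form}
A=a(P_1+P_2)-b(P_3+P_4).
\end{equation}
\end{thm}

\noindent{\bf Proof}.
Identify all the subspaces $H_n$ of Proposition \ref{split} with one
Hilbert space $V$. Then
\[
A=\diag{\lambda I+T_0,\ \lambda I+T_1,\ \dots},
\]
where the $T_n$ are self-adjoint operators on $V$ and
$\sum\|T_n\|<\infty$. Put $S_n=T_0+\dots+T_n$ and $S_{-1}=0$. Choose
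$a,b>\sup_n\|S_n\|$ with $a-b=\lambda$, and let
\begin{equation}\label{BC}
\begin{array}{r@{}cccccl}
B=\mathrm{diag}\,(&aI+S_0,&aI-S_0,&aI+S_2,&aI-S_2,&aI+S_4,&\dots),\\[3pt]
C=\mathrm{diag}\,(&bI,&bI-S_1,&bI+S_1,&bI-S_3,&bI+S_3,&\dots).
\end{array}
\end{equation}
The entry of $B-C$ in position $n\ge0$ is
$(a-b)I+S_n-S_{n-1}=\lambda I+T_n$, so $A=B-C$. Now apply Proposition
\ref{two} to positions $(0,1),(2,3),\dots$ of $B/a$ and to positions
$(1,2),(3,4),\dots$ of $C/b$. It gives $B=a(P_1+P_2)$ and
$C=b(P_3+P_4)$ for the orthoprojections
\begin{align*}
P_1&=\diag{Q_+(S_0/a),\ Q_+(S_2/a),\ \dots},\\
P_2&=\diag{Q_-(S_0/a),\ Q_-(S_2/a),\ \dots},\\
P_3&=\diag{I,\ Q_+(-S_1/b),\ Q_+(-S_3/b),\ \dots},\\
P_4&=\diag{0,\ Q_-(-S_1/b),\ Q_-(-S_3/b),\ \dots}.
\end{align*}
This proves (\ref{form}).\qed

\medskip
Following \cite{Rab16}, we say that an orthoprojection is
\emph{proper} when its range and kernel are both infinite-dimensional.

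\begin{cor}\label{proper}
The $4$ orthoprojections in {\rm(\ref{form})} can be chosen proper.
If $H$ is complex, $8$ proper orthoprojections suffice to write any
bounded operator on $H$ as a complex linear combination.
\end{cor}

\noindent{\bf Proof}.
The two diagonal entries of $Q_\pm(X)$ add up to $I$, so $Q_\pm(X)$ is
neither zero nor the identity. Each $P_i$ above has infinitely many
such blocks and is therefore proper. For the second statement, apply
the first to the real and imaginary parts of the operator.\qed

\section{Other dimensions}\label{other}

Theorem \ref{main} already contains the main theorem of \cite{Rab16}.
To remove the assumption on the dimension, only the choice of $\lambda$
and of the blocks has to be changed.

\begin{proposition}
Every bounded self-adjoint operator $A$ on a nonzero Hilbert space $K$
has the form {\rm(\ref{form})}.
\end{proposition}

\noindent{\bf Proof}.
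1. Let $\dim K=N<\infty$. Put $\lambda=\tr A/N$ and diagonalize
$A-\lambda I$, with eigenvalues $T_0,\dots,T_{N-1}$. Define $S_n$,
$a$, $b$ as before and keep the first $N$ entries in each row of
(\ref{BC}). Again $A=B-C$. In one of the two rows the last entry has
lost its partner. Since $S_{N-1}=0$, this entry equals $a$ or $b$,
respectively, and we write it as $a(1+0)$ or $b(1+0)$. The other
entries are treated as in Theorem \ref{main}.

2. Let $\dim K=\kappa$ be uncountable. It is enough to obtain the
decomposition of Proposition \ref{split} with $\dim H_n=\kappa$ for
all $n$, since the proof of Theorem \ref{main} then applies unchanged.
The space $K$ is a direct sum of nonzero cyclic subspaces of $A$.
These are separable, so there are $\kappa$ of them. Grouping them, we
get $K=G_1\oplus G_2\oplus\cdots$ with every $G_m$ invariant and of
dimension $\kappa$.

Partition $\sigma(A)$ into finitely many Borel sets of diameter at
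most $2^{-m}$. One of the corresponding spectral subspaces of
$A|_{G_m}$, say $L_m$, has dimension $\kappa$, and
$\|(A-\lambda_mI)|_{L_m}\|\le2^{-m}$ for some $\lambda_m\in\sigma(A)$.
By compactness there are $\lambda$ and indices $1<m_1<m_2<\cdots$ with
$|\lambda_{m_n}-\lambda|\le2^{-n-1}$. Put $H_n=L_{m_n}$ for $n\ge1$.
As $m_n\ge n+1$, we have $\|(A-\lambda I)|_{H_n}\|\le2^{-n}$. The
orthogonal complement $H_0$ of these subspaces is invariant and
contains $G_1$, so it has dimension $\kappa$ too.\qed

\bigskip
\noindent{\bf Concluding remarks.}

1. The proof of Proposition \ref{split} works for any $\lambda$ in the
essential spectrum of $A$, that is, for any limit point of $\sigma(A)$
or eigenvalue of infinite multiplicity. It gives
$\|S_n\|\le\|A-\lambda I\|+1$. Hence in Theorem \ref{main} one may
prescribe any $a,b>\|A-\lambda I\|+1$ with $a-b=\lambda$. In
particular, the coefficients can be integers whenever the essential
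spectrum contains an integer.

2. The number $4$ is best possible. By \cite[Proposition 4.2]{Rab16},
if $R$ is a non-negative compact operator of infinite rank, then $I-R$
is not a real linear combination of $3$ orthoprojections. This result
is neither used nor reproved here.

\begin{thebibliography}{99}

\bibitem{Fillmore67} P.~A.~Fillmore, Sums of operators with square
zero, \emph{Acta Sci. Math. (Szeged)} 28 (1967), 285--288.

\bibitem{Fillmore69} P.~A.~Fillmore, On sums of projections,
\emph{J. Funct. Anal.} 4 (1969), 146--152.

\bibitem{GP92} S.~Goldstein, A.~Paszkiewicz, Linear combinations of
projections in von Neumann algebras, \emph{Proc. Amer. Math. Soc.} 116
(1992), 175--183.

\bibitem{GP20} S.~Goldstein, A.~Paszkiewicz, Linear combination of
projections in von Neumann factors, \emph{J. Math. Anal. Appl.} 489
(2020), 124135.

\bibitem{Halmos69} P.~R.~Halmos, Two subspaces, \emph{Trans. Amer.
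Math. Soc.} 144 (1969), 381--389.

\bibitem{Matsumoto84} K.~Matsumoto, Self-adjoint operators as a real
span of 5 projections, \emph{Math. Japon.} 29 (1984), 291--294.

\bibitem{Nakamura84} Y.~Nakamura, Any Hermitian matrix is a linear
combination of four projections, \emph{Linear Algebra Appl.} 61
(1984), 133--139.

\bibitem{Nishio85} K.~Nishio, The structure of a real linear
combination of two projections, \emph{Linear Algebra Appl.} 66 (1985),
169--176.

\bibitem{Paszkiewicz80} A.~Paszkiewicz, Any selfadjoint operator is a
finite linear combination of projectors, \emph{Bull. Acad. Polon. Sci.
S\'er. Sci. Math.} 28 (1980), 337--345.

\bibitem{PT67} C.~Pearcy, D.~Topping, Sums of small numbers of
idempotents, \emph{Michigan Math. J.} 14 (1967), 453--465.

\bibitem{Rab05} V.~I.~Rabanovich, On the decomposition of a diagonal
operator into a linear combination of idempotents or projectors,
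\emph{Ukr. Mat. Zh.} 57 (2005), 388--393.

\bibitem{Rab16} V.~Rabanovich, Every bounded self-adjoint operator is
a real linear combination of $4$ orthoprojections, arXiv:1608.04445
(2016).

\bibitem{RS00} V.~I.~Rabanovich, Yu.~S.~Samoilenko, When a sum of
idempotents or projections is a multiple of the identity,
\emph{Funct. Anal. Appl.} 34 (2000), 311--313.

\bibitem{Radjavi66} H.~Radjavi, Structure of $A^*A-AA^*$,
\emph{J. Math. Mech.} 16 (1966), 19--26.

\bibitem{WFY23} S.~Wen, J.~Fang, Z.~Yao, On Dixmier's averaging
theorem for operators in type $\mathrm{II}_1$ factors,
arXiv:2303.10602 (2023).

\end{thebibliography}

\end{document}
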